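# Vinogradov's theorem for amalgamated products and HNN extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinogradov proved that bi-invariant orders on two groups extend to their free product. We prove the same for every graph of ordered groups whose edge groups are *pure*, a condition checked separately in each vertex group. In particular, the orders extend when the edge groups are convex. They also extend, with no condition on the vertex groups, when the edge groups are divisible and locally nilpotent. We determine which amalgams of nilpotent groups are orderable, and show that Bergman's criterion for doubles fails for non-isomorphic factors.

## 1. Introduction

Throughout, an *order* on a group is a total order invariant under multiplication on both sides. A subgroup $C\le A$ is *left relatively convex* (*lrc*) if the set $A/C$ has an $A$-invariant total order.

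### Known results

Vinogradov [V] proved that orders on $A$ and $B$ extend to $A*B$. There are refinements by Rolfsen [R], Muliarchyk [M] and Alonso–Rivas [AR], and a version for graph products by Chiswell [C2].

The statement fails for $A*_CB$. Indeed, two ordered groups with a common ordered subgroup need not embed compatibly in any ordered group [GSW]. The best positive results known to me are these.

* Bergman [B] proved that an amalgam over $C$ of copies of *one* orderable group $A$ is orderable if and only if $C$ is lrc in $A$. For non-isomorphic factors he obtained partial results. Whether his conditions suffice is Problem 3.2 of [BGKM].
* Bludov and Glass [BG] proved that $A*_CB$ has a *one-sided* order whenever $A$ and $B$ have orders agreeing on $C$. Chiswell [C1] and Antolín–Dicks–Šunić [ADS] obtained *one-sided* orders for graphs of groups with convex or lrc edge groups.
* Cai and Clay [CC] gave conditions for an amalgam to have no generalized torsion, a property weaker than orderability.

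### New results

In an ordered group, write $x\ll y$ if $x^n<\max(y,y^{-1})$ for all $n\in\mathbb Z$. Call $x,y\neq1$ *asymptotic*, written $x\sim y$, if $x^{-1}y\ll x$.

**Definition.** A subgroup $C$ of an ordered group $A$ is *pure* if:

* **(P1)** every coset $aC\ne C$ contains an element that is not asymptotic to any element of $C$;
* **(P2)** if $x\in A$ and a nonempty product of $C$-conjugates of $x$ is asymptotic to an element of $C$, then so is $x$.

A *graph of ordered groups* is a connected graph of groups, of any cardinality, whose groups are ordered and whose edge monomorphisms preserve order. We say that *the orders extend* if its fundamental group has an order restricting to the given order on every vertex group.

**Theorem 1.** *In a graph of ordered groups, suppose that the image of every edge monomorphism is pure. Then the orders extend.*

Vinogradov's theorem is the case of a single edge with trivial edge group.

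**Corollary 2.** *The orders extend whenever the images of the edge groups are convex. In particular, this holds for $A*_CB$ with $C$ convex in $A$ and $B$, and for HNN extensions along order isomorphisms between convex subgroups.*

If $C$ is also normal in $A$ and $B$, the amalgam case follows at once from Vinogradov's theorem. In general $C$ cannot remain convex in $A*_CB$, because its conjugates need not be nested.

**Corollary 3.** *If all edge groups are divisible and locally nilpotent, then the orders extend, whatever the vertex groups. Conversely, if $C$ is a locally nilpotent ordered group that is not divisible, then $A*_CB$ is non-orderable for some ordered overgroups $A,B$ of $C$.*

Recall that $C\le A$ is *isolated* if $a^n\in C$ with $n\ge1$ implies $a\in C$.

**Corollary 4.** *Let $C$ be a proper subgroup of each of two nilpotent groups $A$ and $B$. Then $A*_CB$ is orderable if and only if $C$ is isolated in both factors and the factors have orders agreeing on $C$. In that case every such pair of orders extends.*

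Purity cannot be weakened to left relative convexity, even at one end of an edge.

**Theorem 5.** *There are solvable ordered groups $A,B$ with a common ordered subgroup $C$ that is lrc in $A$ and convex in $B$, such that $A*_CB$ is not orderable.*

To my knowledge these results are new. My comparison with [B] relies on its abstract and on the accounts in [ADS, CC], so I do not claim that Theorem 5 settles Problem 3.2 in Bergman's exact formulation.

To prove Theorem 1, we first make the fundamental group act on a chain containing the archimedean classes of all the vertex groups. This action gives a filtration of the group, and we order its layers using trees. Amalgamating actions on chains is an idea from Pierce [P] and Bludov–Glass [BG]. Reading a sign at the first nontrivial level is in the spirit of [AR]. We use Bass–Serre theory [S] and classical facts on ordered groups [KK] freely.

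## 2. Preliminaries

### Left relative convexity

Point stabilizers of order-preserving actions on chains are lrc. Being lrc is transitive. If $C$ is lrc in $A$ and $H\le A$, then $C\cap H$ is lrc in $H$. We also use the following theorem.

**Tree theorem** [ADS, §3]. *Let a group $S$ act on a tree without inversions. If each edge stabilizer is lrc in the stabilizers of both its endpoints, then all vertex and edge stabilizers are lrc in $S$.*

### Leading terms

A *line* is an ordered one-dimensional real vector space. A *line chain* is a chain $\Lambda$ with a line $L_\lambda$ attached to each $\lambda\in\Lambda$. Embeddings of line chains, and group actions on them, preserve the order of the chain and map lines to lines by order-preserving linear isomorphisms.

For an ordered group $A$, let $\Lambda(A)$ be the chain of archimedean classes of nonidentity elements. Write $\nu(x)$ for the class of $x$, and put $\nu(1)=-\infty$. Thus $x\ll y$ means $\nu(x)<\nu(y)$. The sets
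$$A_{\le\lambda}=\{x:\nu(x)\le\lambda\},\qquad A_{<\lambda}=\{x:\nu(x)<\lambda\}$$
are convex subgroups.

By Hölder's theorem, $A_{\le\lambda}/A_{<\lambda}$ has an order embedding in a line $L_\lambda$, unique up to unique isomorphism of lines. Hence $\Lambda(A)$ is a line chain on which $A$ acts by conjugation, and $\Lambda(C)\subseteq\Lambda(A)$ for $C\le A$.

Let $\ell_\lambda:A_{\le\lambda}\to L_\lambda$ be the resulting homomorphism. The *leading term* of $x\neq1$ is $\ell(x)=\ell_{\nu(x)}(x)$. Then $x\sim y$ if and only if $x$ and $y$ have the same class and the same leading term. The class of a product of elements of one sign is the largest of their classes.

For $x\notin C$ and $c\in C$, we have $\nu(xc)<\nu(x)$ exactly when $x\sim c^{-1}$. So (P1) says that *every coset $aC\neq C$ contains an element of least class*.

### Two lemmas on purity

Let a group $\Delta$ act on a line $L$ by positive scalars, and let $\Sigma$ be the set of nonempty finite sums of these scalars. For a $\Delta$-invariant subgroup $J\le L$, put
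$$J^\sharp=\{r\in L:\sigma r\in J\text{ for some }\sigma\in\Sigma\}.$$
This is a $\Delta$-invariant subgroup, since $\Sigma$ is closed under products and $\Sigma J\subseteq J$. The next argument is the classical one used for metabelian groups.

**Lemma 6.** *The group $L/J^\sharp$ has a $\Delta$-invariant order.*

*Proof.* In this group $\sigma m\ne0$ whenever $m\ne0$ and $\sigma\in\Sigma$. Let $P$ be a maximal $\Delta$-invariant subsemigroup avoiding $0$, possibly empty. Suppose $m\ne0$ and $\pm m\notin P$. By maximality, $p+\sigma m=0$ and $p'-\sigma'm=0$ for some $p,p'\in P$ and $\sigma,\sigma'\in\Sigma$. Then $0=\sigma'p+\sigma p'\in P$, a contradiction. So $P$ is a positive cone. ∎

Let $C$ be pure in $A$. Take $\Delta=\operatorname{Stab}_C(\lambda)$ and $J=\ell_\lambda(C_{\le\lambda})$, where $C_{\le\lambda}=C\cap A_{\le\lambda}$. If $\nu(x)=\lambda$, then each $\sigma\ell(x)$ is the leading term of a product of $C$-conjugates of $x$. So (P2) gives
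$$\ell_\lambda(A_{\le\lambda})\cap J^\sharp=J.\tag{1}$$

**Lemma 7.** *If $C$ is pure in $A$ and $K$ is a convex subgroup of $A$, then $D=N_C(K)K$ is lrc in the normalizer $N_A(K)$.*

*Proof.* For one $\lambda$ in each $C$-orbit of $\Lambda(A)$, order $L_\lambda/J^\sharp$ by Lemma 6. Transport these orders by $C$. Let $X$ be the set of $x\ne1$ whose leading term is positive in the corresponding quotient.

The set $X$ is a semigroup, normalized by $C$, disjoint from $C$, and closed under $\sim$. For $x,y\in X$ we have $\nu(xy)=\max(\nu(x),\nu(y))$. By (P1) and (1), every element of $A\setminus C$ lies in $XC$ or in $X^{-1}C=(XC)^{-1}$. Put
$$P=N_A(K)\cap (X\setminus K)C.$$

The identity $xc\,x'c'=x(cx'c^{-1})\,cc'$ shows that $P$ is a semigroup, and clearly $1\notin P$. The set $P$ is stable under multiplication by $N_C(K)$ on both sides. It is stable under left multiplication by $K$, since $kx\sim x$ for $k\in K$ and $x\notin K$. As its elements normalize $K$, it is also stable under right multiplication by $K$. Thus $DPD=P$ and $P\cap D=\varnothing$.

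Let $g\in N_A(K)\setminus D$. Then $g\notin C$, so after inverting $g$ if necessary, $g=xc$ with $x\in X$ and $c\in C$. If $x\in K$, then $c$ normalizes $K$ and $g\in D$, which is excluded. Hence $g\in P$.

Therefore the rule $gD<hD\iff g^{-1}h\in P$ defines an invariant total order on $N_A(K)/D$. ∎

## 3. A common scale

An *$A$-scale* is a line chain $\Lambda$ with an action of $A$ and an equivariant embedding $\Lambda(A)\subseteq\Lambda$, such that
$$\text{each }x\in A\text{ fixes every }\mu\ge\nu(x)\text{ and acts trivially on }L_\mu.\tag{2}$$

The line chain $\Lambda(A)$ is an $A$-scale, and an $A$-scale is a $C$-scale for every $C\le A$. The notations $A_{\le\lambda}$, $A_{<\lambda}$ and $\ell_\lambda$ make sense for every $\lambda$ in a scale, with $\ell_\lambda=0$ if $\lambda\notin\Lambda(A)$. Equation (1) still holds.

We enlarge chains by *insertion*. Suppose we are given chains $\Lambda$ and $(Y,\prec)$, and a map $\xi$ from $Y$ to the lower sets of $\Lambda$. Extend the order of $\Lambda$ to $\Lambda\sqcup Y$ as follows.

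* Put $\lambda<y$ if $\lambda\in\xi(y)$, and $y<\lambda$ otherwise.
* Put $y<y'$ if $\xi(y)\subsetneq\xi(y')$, or if $\xi(y)=\xi(y')$ and $y\prec y'$.

This is a total order, preserved by any group preserving the data.

For example, let two $C$-scales $\Lambda_1,\Lambda_2$ meet in a $C$-scale $\Lambda_0$. Let $Y$ be $\Lambda_1\setminus\Lambda_0$ followed by $\Lambda_2\setminus\Lambda_0$, and put $\xi(y)=\{\lambda\in\Lambda_0:\lambda<y\}$. Inserting $Y$ in $\Lambda_0$ gives a $C$-scale containing both $\Lambda_1$ and $\Lambda_2$. We call it their *amalgam*.

**Lemma 8.** *Let $C$ be pure in $A$. Let $\Lambda$ be an $A$-scale, contained as a $C$-scale in a $C$-scale $\Lambda'$. Then $\Lambda'$ embeds $C$-equivariantly in an $A$-scale $\Lambda''$, by an embedding that is $A$-equivariant on $\Lambda$.*

*Proof.* Put $Y=\Lambda'\setminus\Lambda$ and $\xi(y)=\{\lambda\in\Lambda:\lambda<y\}$. Choose representatives $\xi_i$ of the $C$-orbits in $\xi(Y)$, indexed by a totally ordered set. Define
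$$Y_i=\xi^{-1}(\xi_i),\qquad A_i=\operatorname{Stab}_A(\xi_i),\qquad C_i=C\cap A_i,$$
$$K_i=\{1\}\cup\{x\in A:\nu(x)\in\xi_i\},\qquad D_i=C_iK_i.$$

The subgroup $K_i$ is convex. By (2) it fixes $\Lambda\setminus\xi_i$ pointwise, so $K_i\le A_i\le N_A(K_i)$. Hence $D_i=A_i\cap N_C(K_i)K_i$, which is lrc in $A_i$ by Lemma 7. The lower sets of $\Lambda$ form a chain, so $A_i$ is lrc in $A$. Thus $D_i$ is lrc in $A$.

The group $C_i$ acts on the line chain $Y_i$, and $C\cap K_i$ acts trivially because $\Lambda'$ is a $C$-scale. So the action extends to $D_i$, with $K_i$ acting trivially. Form
$$Y''=\bigsqcup_i A\times_{D_i}Y_i,$$
inducing the attached lines in the same way. Order $Y''$ first by $i$, then by an invariant order on $A/D_i$, and then by the order of $Y_i$. This order $\prec$ is $A$-invariant. Insert $Y''$ in $\Lambda$ using $\xi[a,y]=a\xi_i$, and call the result $\Lambda''$.

If $\nu(x)<[a,y]$ with $y\in Y_i$, then $a^{-1}xa\in K_i$. So $x$ fixes $[a,y]$ and acts trivially on its line. Hence $\Lambda''$ is an $A$-scale.

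Since $C\cap D_i=C_i$, the rule $cy\mapsto[c,y]$, for $c\in C$ and $y\in Y_i$, defines a $C$-equivariant injection $Y\to Y''$. It preserves $\xi$ and the order on each fibre of $\xi$. Together with the identity of $\Lambda$, it is the required embedding. ∎

**Proposition 9.** *Under the hypotheses of Theorem 1, the fundamental group $G$ acts on a line chain that is a scale for every vertex group, compatibly with the edge maps.*

*Proof.* Denote the vertex and edge groups by $A_v$ and $C_e$. We maintain an $A_v$-scale $\Lambda_v$ for each vertex and a $C_e$-scale $\Lambda_e$ for each edge, together with embeddings of $C_e$-scales from $\Lambda_e$ to the scales at its two ends. Start with $\Lambda(A_v)$ and $\Lambda(C_e)$.

Take an edge $e$ with ends $u,v$, possibly equal. Let $\Lambda'$ be the amalgam over $\Lambda_e$ of copies of $\Lambda_u$ and $\Lambda_v$. Lemma 8 gives an $A_v$-scale $\Lambda''\supseteq\Lambda'\supseteq\Lambda_v$. Replace $\Lambda_v$ by $\Lambda''$. Replace $\Lambda_e$ by the old $\Lambda_u$, mapped to the $u$-end by inclusion and to the $v$-end through $\Lambda'$. This step extends all previous scales and maps, and it puts the old $\Lambda_u$ in the image of $\Lambda_e$.

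Perform this step for every edge in both directions, transfinitely, taking unions at limit stages. Repeat the whole round countably many times and take the union. Now every embedding $\Lambda_e\to\Lambda_v$ is bijective.

Identify the scales along a maximal subtree, and let the stable letters act by the remaining bijections. These bijections are equivariant for the edge groups, so the defining relations of $G$ hold. ∎

## 4. Proof of Theorem 1

Let $\Lambda$ be given by Proposition 9, and let $T$ be the Bass–Serre tree with a $G$-invariant orientation. For a vertex or edge $p$ of $T$, let $G_p$ be its stabilizer. By conjugation, each $G_p$ is ordered and has $\Lambda$ as a scale. These structures are $G$-equivariant and compatible with the inclusions $G_e\le G_v$, which are pure.

For $\lambda\in\Lambda$, let $G_{\le\lambda}$ be generated by all the groups $(G_v)_{\le\lambda}$, and let $G_{<\lambda}$ be generated by all the groups $(G_v)_{<\lambda}$. Put $G_{\le-\infty}=1$, so that
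$$G_{<\lambda}=\bigcup_{-\infty\le\mu<\lambda}G_{\le\mu}.$$
By (2), $G_{\le\lambda}$ fixes $\lambda$ and acts trivially on $L_\lambda$. Both $G_{\le\lambda}$ and $G_{<\lambda}$ are normal in $\operatorname{Stab}_G(\lambda)$.

### The filtration

**Lemma 10.** *The graph $G_{\le\lambda}\backslash T$ is a tree, and $G_{\le\lambda}\cap G_p=(G_p)_{\le\lambda}$ for every vertex or edge $p$. The same holds with $<$ in place of $\le$.*

*Proof.* The quotient of a tree by a group acting without inversions and generated by vertex stabilizers is a tree.

Put $S=\operatorname{Stab}_G(\lambda)$, $S_p=S\cap G_p$ and $N_p=(G_p)_{\le\lambda}$. The subgroups $N_p\trianglelefteq S_p$ form an $S$-equivariant family, and $N_e=N_v\cap S_e$ when $v$ is an end of $e$.

Write $S$ as the fundamental group of its quotient graph of groups, and replace each $S_p$ by $S_p/N_p$. The edge maps remain injective, so the new groups embed in the new fundamental group. The natural map from $S$ to that group therefore kills $G_{\le\lambda}$, and its kernel meets $S_p$ in exactly $N_p$. Since $G_{\le\lambda}\le S$, the claim follows. The proof for $<$ is identical. ∎

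**Lemma 11.** *For $g\in G$, the set $I(g)=\{\lambda\in\Lambda\cup\{-\infty\}:g\in G_{\le\lambda}\}$ is empty or has a least element.*

*Proof.* Fix a vertex $v$ and induct on $d(v,gv)$. If $gv=v$, then $I(g)=\{\lambda\ge\nu(g)\}$ by Lemma 10.

Suppose $gv\neq v$. Let $w$ be an interior vertex of the geodesic $[v,gv]$, entered by an edge $e$ and left by an edge $e'$. Call $w$ a *fold* if $e'\in G_we$. In that case $\{x\in G_w:xe=e'\}$ is a nontrivial left coset of $G_e$, so by (P1) it contains an element $x_w$ of least class. The geodesics from $w$ to $x_wv$ and to $gv$ both begin with $e'$, so
$$d(v,x_w^{-1}gv)\le d(v,gv)-2.$$

We claim that
$$I(g)=\bigcup_{\text{folds }w}\Big(\{\lambda\ge\nu(x_w)\}\cap I(x_w^{-1}g)\Big).\tag{3}$$
The inclusion $\supseteq$ is clear. Conversely, let $g\in G_{\le\lambda}$. The image of $[v,gv]$ in the tree $G_{\le\lambda}\backslash T$ is closed, so it backtracks. Thus, at some interior vertex $w$, we have $xe=e'$ with $x\in G_{\le\lambda}$. The quotient has no loops, so $x$ fixes $w$. Hence $w$ is a fold, and $\nu(x_w)\le\nu(x)\le\lambda$ by Lemma 10. This proves (3).

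By induction, the right side of (3) is a finite union of upper sets, each of which is empty or has a least element. ∎

### Ordering the layers

The next lemma combines the Magnus order with Stallings' observation that graph immersions are injective on fundamental groups. The role of lrc subgroups in it is modelled on Bergman's theorem.

**Lemma 12.** *Let a group $S$ act on a tree preserving an orientation, and let $F\trianglelefteq S$ act freely. Suppose that for each edge $e$ there is an lrc subgroup $H_e$ of $S$, containing $S_eF$, such that $H_e\cap S_v=S_e$ for both ends $v$ of $e$. Then $F$ has an order invariant under conjugation by $S$.*

*Proof.* Choose representatives $e_i$ of the edge orbits. The set $Z=\bigsqcup_i S/H_{e_i}$ has an $S$-invariant total order, and $F$ acts trivially on it. Label the edge $se_i$ by $sH_{e_i}$. Since $H_e\cap S_v=S_e$, distinct edges with the same initial vertex have different labels. The same holds for terminal vertices.

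Consequently, the word $\omega(p,q)$ read along the geodesic from $p$ to $q$ is reduced in the free group on $Z$. Moreover,
$$\omega(p,q)\,\omega(q,r)=\omega(p,r),\qquad \omega(sp,sq)=s\cdot\omega(p,q).$$
Fix a vertex $p$. Then $\theta(f)=\omega(p,fp)$ is a homomorphism on $F$, and it is injective because $F$ acts freely. For $s\in S$ and $q=s^{-1}p$,
$$\theta(sfs^{-1})=s\cdot\big(\omega(q,p)\,\theta(f)\,\omega(q,p)^{-1}\big).$$

Give the free group on $Z$ its Magnus order: substitute $1+z$ for each $z\in Z$, and take the sign of the first nonconstant term, with monomials ordered by degree and then lexicographically. This order is invariant under conjugation and under order automorphisms of $Z$. Its pullback by $\theta$ is the required order. ∎

**Proposition 13.** *Let $S=\operatorname{Stab}_G(\lambda)$, $U=G_{\le\lambda}$ and $W=G_{<\lambda}$. Then $U/W$ has an $S$-invariant order in which every positive element of class $\lambda$ of a vertex stabilizer is positive.*

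*Proof.* Write $S_p,U_p,W_p$ for the intersections with $G_p$. By Lemma 10, $U_p=(G_p)_{\le\lambda}$ and $W_p=(G_p)_{<\lambda}$.

*Step 1: extending leading terms.* Since $U\backslash T$ is a tree, $U$ is the tree product of the groups $U_v$ along a lift of $U\backslash T$ to $T$. The maps $\ell_\lambda$ on these groups agree on edge groups, so they define a homomorphism $\varphi:U\to L_\lambda$.

Leading terms are equivariant and $U$ acts trivially on $L_\lambda$, so $\varphi=\ell_\lambda$ on $U_v$ for every vertex $v$ of $T$. It follows that $\varphi$ is $S$-equivariant. Its kernel $F$ is normal in $S$, contains $W$, and satisfies $F\cap G_v=W_v$. Thus $F/W$ acts freely on the tree $W\backslash T$.

*Step 2: $S_eU$ is lrc in $S$ for each edge $e$.* Let $v$ be an end of $e$. The subgroup $U_v$ is convex in $G_v$ and normal in $S_v$, and
$$S_eU_v=S_v\cap N_{G_e}(U_v)U_v.$$
By Lemma 7, $S_eU_v$ is lrc in $S_v$. We have $S_vU/S_eU\cong S_v/S_eU_v$, with $U$ acting trivially, so $S_eU$ is lrc in $S_vU$. These groups are the stabilizers for the action of $S$ on the tree $U\backslash T$. The tree theorem gives the claim.

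*Step 3: the subgroups $H_e$.* Put $J_e=\varphi(U_e)$, and form $J_e^\sharp$ with respect to $\Delta=S_e$. Define the subgroup
$$H_e=S_e\,\varphi^{-1}(J_e^\sharp).$$
It contains $S_eF$. The map $\varphi$ embeds
$$S_eU/H_e\cong U/\varphi^{-1}(J_e^\sharp)$$
in $L_\lambda/J_e^\sharp$. There $U$ acts by translations and $S_e$ by its scalars, so both preserve the order of Lemma 6. Hence $H_e$ is lrc in $S_eU$, and by Step 2 it is lrc in $S$.

Let $v$ be an end of $e$, and suppose $su\in S_v$ with $s\in S_e$ and $u\in\varphi^{-1}(J_e^\sharp)$. Then $u\in U_v$, so $\varphi(u)\in J_e$ by (1). Therefore $u\in U_eW_v$. This shows that $H_e\cap S_v=S_eW_v$, and hence $H_e\cap S_vW=S_eW$.

Lemma 12, applied to $S/W$ acting on $W\backslash T$, now gives an $S$-invariant order on $F/W$. Order $U/W$ first by $\varphi$ and then by this order on the kernel. ∎

### Conclusion

Choose the order of Proposition 13 for one $\lambda$ in each $G$-orbit, and transport it by conjugation. This is well defined by its invariance under the stabilizer.

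Let $E$ be the normal subgroup generated by the vertex stabilizers. It is the union of the groups $G_{\le\lambda}$. By Lemma 11, each $g\in E\setminus\{1\}$ lies in $G_{\le\lambda}\setminus G_{<\lambda}$ for exactly one $\lambda$, which we call its level. Declare $g$ positive if its image in $G_{\le\lambda}/G_{<\lambda}$ is positive.

Exactly one of $g^{\pm1}$ is positive. A product of two positive elements is positive, as one sees in the layer of the larger level. Positivity is invariant under conjugation by $G$. So $E$ has a $G$-invariant order extending the vertex orders.

Finally, $G/E$ is the fundamental group of the underlying graph. It is free, hence orderable. Order $G$ first by $G/E$ and then by $E$. This proves Theorem 1. ∎

## 5. Applications

**Proof of Corollary 2.** A convex subgroup $C$ is a union of archimedean classes. No element outside $C$ is asymptotic to an element of $C$, which gives (P1). If $x\notin C$, its $C$-conjugates lie outside $C$ and have the same sign. Their products therefore lie outside $C$, which gives (P2). ∎

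For a subgroup $C$ of a given group, write $\sqrt C=\{x:x^n\in C\text{ for some }n\ge1\}$. The following fact is classical, in the theory of groups with unique roots.

**Lemma 14.** *If $C$ is a nilpotent subgroup of a group with unique roots, such as an ordered group, then $\sqrt C$ is a nilpotent subgroup.*

*Proof.* In a nilpotent group, the roots of a subgroup form a subgroup. So it suffices to show that $H=\langle\sqrt C\rangle$ is nilpotent. We induct on the nilpotency class of $C$, the case $C=1$ being clear.

By uniqueness of roots, an element commuting with $x^n$ commutes with $x$. Hence $Z(C)\le Z(H)$. If $x^n=y^nz$ in $H$ with $z$ central, then $x$ and $y$ commute and $(y^{-1}x)^n=z$, so $y^{-1}x$ is central. Thus $H/Z(H)$ has unique roots. It is generated by roots of the image of $C$, which has smaller class, so it is nilpotent by induction. ∎

We also use Mal'cev's theorem that an order on a locally nilpotent group extends uniquely to its divisible completion [KK].

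**Proof of Corollary 3.** First let $C$ be a divisible nilpotent group of finite Hirsch length. We show that $C$ is pure in every ordered overgroup $A$.

The convex subgroups of $C$ are isolated and form a chain, so they have distinct Hirsch lengths. Hence $\Lambda(C)$ is finite, and $C$ fixes each of its points. If $c\in C$ acts on a line of $\Lambda(C)$ by the scalar $m$, then taking commutators with $c$ acts by $m-1$. Nilpotence forces $m=1$.

If $a\notin C$ and $a\sim c\in C$, replace $a$ by $ac^{-1}\ll a$. This can be done only finitely often because $\Lambda(C)$ is finite, so (P1) holds. If a product of $n$ $C$-conjugates of $x$ is asymptotic to $c\in C$, then $\nu(x)$ lies in the $C$-orbit of $\nu(c)$. So $\nu(x)=\nu(c)$ and $n\ell(x)=\ell(c)$. Thus $x\sim c^{1/n}$, and (P2) holds.

In general, each edge group is the directed union of the groups $\sqrt{C_0}$, where $C_0$ ranges over its finitely generated subgroups. These groups are divisible and nilpotent of finite Hirsch length. Choosing one of them in each edge group gives a directed system of fundamental groups $G_i$, with the same generators as $G$ and with direct limit $G$.

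Order each $G_i$ by Theorem 1. Take an ultrafilter on the index set containing all tails. Declare $g\in G\setminus\{1\}$ positive if a word representing it is positive in almost all $G_i$. Two words representing $g$ agree in $G_i$ for all large $i$, so this is well defined. It gives an order on $G$ extending the vertex orders.

For the converse, take $A$ and $B$ to be copies of the divisible completion of $C$. An element with no $n$th root in $C$ has two distinct $n$th roots in $A*_CB$, so this group is not orderable. ∎

**Proof of Corollary 4.** Suppose that $C$ is isolated in both factors and that the orders agree. Extend the orders to the divisible completions $\hat A$ and $\hat B$. In each of these groups, $\sqrt C$ is the ordered divisible completion $\hat C$ of $C$. Since $A\cap\hat C=C=B\cap\hat C$, the normal form theorem embeds $A*_CB$ in $\hat A*_{\hat C}\hat B$. Now apply Corollary 3.

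Conversely, suppose $A*_CB$ is ordered. The restrictions of its order to $A$ and $B$ agree on $C$. Suppose some $x\in A\setminus C$ lies in $\sqrt C$. Since $B$ is nilpotent, some $b\in B\setminus C$ normalizes $C$. Then $xbxb^{-1}\in\sqrt C$ by Lemma 14. But this element is cyclically reduced of length four, so none of its positive powers lies in $C$. Hence $C$ is isolated in $A$, and by symmetry in $B$. ∎

**Remark 15.** Every divisible ordered group $A$ order-embeds in an ordered group in which all positive elements of $A$ are conjugate. To see this, apply Corollary 3 to the HNN extension with one stable letter for each isomorphism $c^q\mapsto d^q$ ($q\in\mathbb Q$), where $c,d>1$.

**Remark 16.** The method also recovers the sufficiency part of Bergman's theorem for doubles. Let $\hat C$ be a common pure ordered subgroup of $\hat A$ and $\hat B$, and let $D$ be lrc in $\hat C$. If $A\le\hat A$ and $B\le\hat B$ satisfy $A\cap D=B\cap D=C$, then their orders extend to $A*_CB$.

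Indeed, $D$ is lrc in $\hat G=\hat A*_{\hat C}\hat B$, by Lemma 7 with $K=1$ and the tree theorem. Apply Lemma 12 to the kernel of $A*_CB\to\hat G$, taking the $H_e$ to be the conjugates of the preimage of $D$. Then order lexicographically, using Theorem 1 for $\hat G$. The double is the case $A=B=\hat A=\hat B=\hat C$.

## 6. Proof of Theorem 5

**The groups.** Put $R=\mathbb Z[1/3]$. Let $H$ be generated by the maps $a(r)=2r$ and $w(r)=r+1$ of $\mathbb Z[1/2]$, ordered by slope and then by translation part. Let $M$ be the free $R$-module with basis $e_r$, $r\in\mathbb Z[1/2]$, ordered by the coefficient at the largest index. The group $H$ permutes this basis and preserves the order. So $A=M\rtimes H$ is an ordered solvable group with $M$ convex.

Write $M$ multiplicatively, and set
$$k=e_0,\qquad x_n=e_0e_{2^n}\quad(n\in\mathbb Z),\qquad c=a^2k.$$
Then $a$ commutes with $k$, and $ax_na^{-1}=x_{n+1}$. Let $V$ be the $R$-span of the $x_n$, and put $C=V\rtimes\langle c\rangle$.

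There is an order-preserving automorphism $\delta$ of $C$ that fixes $c$, fixes $x_n$ for even $n$, and sends $x_n$ to $x_n^3$ for odd $n$. Let $B=C\rtimes\langle t\rangle$, where $tyt^{-1}=\delta(y)$ for $y\in C$. This group is solvable, and we order it lexicographically with $C$ convex.

**The subgroup $C$ is lrc in $A$.** The subgroup $A_1=M\langle a\rangle$ is the stabilizer of $0\in\mathbb Z[1/2]$, so it is lrc in $A$.

Let $M'$ be spanned by the $e_r$ with $r\notin\{0\}\cup2^{\mathbb Z}$. Then $A_1=M'\rtimes A_2$, where $A_2=(V\times k^R)\rtimes\langle a\rangle$. The affine action of $A_1$ on the chain $M'$ shows that $A_2$ is lrc in $A_1$.

Finally, $C$ is the kernel of the homomorphism $A_2\to R$ given by $vk^ra^m\mapsto2r-m$ for $v\in V$, because $R\cap\frac12\mathbb Z=\mathbb Z$. So $C$ is lrc in $A_2$, and hence in $A$.

**The amalgam is not orderable.** Suppose $A*_CB$ has an order, not necessarily extending the orders above. Let $\nu$ and $\sim$ refer to it. Put
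$$b=tat^{-1},\qquad k'=tkt^{-1},\qquad z=b^{-1}a.$$

Since $x_0=k\cdot wkw^{-1}$ is a product of two conjugates of $k$, we have $\nu(k)\le\nu(x_0)$. Since $t$ commutes with $x_0$, also $\nu(k')\le\nu(x_0)$. Since $t$ commutes with $c$, we have $a^2k=b^2k'$, and so
$$(b^{-1}zb)\,z=b^{-2}a^2=k'k^{-1}.$$
Hence $\nu(z)\le\nu(x_0)$, which implies $zx_0z^{-1}\sim x_0$.

On the other hand, $z=ta^{-1}t^{-1}a$. Conjugating $x_0$ successively by $a$, $t^{-1}$, $a^{-1}$ and $t$ gives
$$x_0\mapsto x_1\mapsto x_1^{1/3}\mapsto x_0^{1/3}\mapsto x_0^{1/3}.$$
Thus $zx_0z^{-1}=x_0^{1/3}$, which is not asymptotic to $x_0$. This contradiction proves the theorem. ∎
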